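\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\tN}{\widetilde{\mathcal{N}}}
\newcommand{\tR}{\widetilde{\mathcal{R}}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\Fav}{F_{\mathrm{av}}}
\newcommand{\Wa}{W_{\mathrm{ap}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
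\newtheorem{remark}[thm]{Remark}

\title{Sharp global approximation for the cubic NLS\\ with strong magnetic confinement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compare the 3D cubic NLS in a constant magnetic field of strength $\ep^{-2}$ with the time-averaged model of Frank, M\'ehats and Sparber. For small and very regular data, Kawakami proved modified scattering and constructed modified wave operators with error $\ep^{1/20}(1+t)^{-1/20}$. We obtain the optimal $L^2$ error $\ep^2(1+t)^{-1}$ for small data in the energy space, and we improve the rates in Kawakami's norms. In the defocusing case the optimal rate also holds near Gaussian transverse profiles of arbitrary amplitude. For solutions with the same small datum of size $\al$, the error is $O(\ep^2(1+t)^{C\al^2})$. We show that such power growth really occurs, so that convergence with the same datum is not uniform in time.
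\end{abstract}

\section{Introduction}

\subsection{The NLS-type models}
Let $(x,z)\in\R^2\times\R$, $0<\ep\le1$ and $\lambda=\pm1$. The subject of this paper is the equation
\begin{equation}\label{ep}
i\partial_t\psi^\ep=\frac1{\ep^2}\cH\psi^\ep-\frac12\partial_z^2\psi^\ep+\lambda|\psi^\ep|^2\psi^\ep,\tag{$\ep$-NLS}
\end{equation}
where $\cH=\frac12(-i\nabla_x+\frac12x^\perp)^2$ and $x^\perp=(-x_2,x_1)$. It is the cubic NLS in the magnetic field $\ep^{-2}(0,0,1)$, with $x$ measured in units of the magnetic length. The spectrum of the Landau Hamiltonian $\cH$ is $\N_0+\frac12$. Therefore $e^{it\cH/\ep^2}\psi^\ep$ solves an equation whose nonlinearity has period $2\pi\ep^2$ in time. Averaging over this period, Frank, M\'ehats and Sparber \cite{FMS} arrived at the model
\begin{equation}\label{lmt}
i\partial_t\phi=-\frac12\partial_z^2\phi+\lambda\Fav(\phi),\qquad
\Fav(f)=\frac1{2\pi}\int_0^{2\pi}e^{i\theta\cH}\big(|e^{-i\theta\cH}f|^2e^{-i\theta\cH}f\big)\,d\theta.\tag{L-NLS}
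\end{equation}
Both equations disperse only in $z$, so the cubic term is of long range.

\subsection{Previous studies}
Put $\Sigma^k=\{F\in H^k(\R^3):|(x,z)|^kF\in L^2\}$. On bounded time intervals, \cite{FMS} proved $e^{it\cH/\ep^2}\psi^\ep-\phi=O(\ep^2)$ in $L^2$ for data in $\Sigma^2$; see \cite{BCM} for electric confinement. Kawakami \cite{K1} obtained $O(\ep)$ for data in the energy space $\Sigma^1$, and left open whether this rate is optimal.

The global problem was treated by Kawakami \cite{K2}, by the method of Hani, Pausader, Tzvetkov and Visciglia \cite{HPTV} and of Hani and Thomann \cite{HT}; see also \cite{Liu} for product spaces. For an integer $N\ge8$, the norms used there are equivalent to
\begin{align*}
\|F\|_S&=\|F\|_{H^N}+\||x|^NF\|_{L^2}+\|zF\|_{L^2},\\
\|F\|_{S^+}&=\|F\|_S+\|(1-\partial_z^2)^4F\|_S+\|zF\|_S.
\end{align*}
Write the difference of the two profiles as
\[
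\cD[\psi^\ep,\phi](t)=e^{-it\partial_z^2/2}\big(e^{it\cH/\ep^2}\psi^\ep(t)-\phi(t)\big).
\]
By \cite[Theorems 1.1 and 1.2]{K2}, a solution of either equation with datum of small size $\al$ in $S^+$ has a partner, solving the other equation, for which $\cD=O(\ep^{1/20}(1+t)^{-1/20})$. This holds in $S^+$ for $t\ge1$, and in $S$ for $t\ge0$ if $\ep$ is small. For solutions with the same datum, the bounds are $\ep^{1/20}(1+t)^{C\al^2}$ in $S$ and $o_{\ep\to0}(1)(1+t)^{C\al^2}$ in $S^+$. We know of no later improvement.

The equation $i\dot f=\Fav(f)$ is the continuous resonant equation of \cite{FGH,GHT}. Its stationary waves in the lowest Landau level, including unstable ones, were studied in \cite{GGT}. For the defocusing cubic NLS on the line, Deift and Zhou found the asymptotics of large solutions \cite{DZ} and treated small higher order perturbations \cite{DZ2}. Kawamoto and Mizutani \cite{KM} constructed wave operators for large final data of that equation by a modified energy.

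\subsection{Our aim and strategies}
We want to determine the true rates, to work in the energy space, and to decide whether solutions with the same datum stay close for all time.

We use no frequency decomposition. After moving the initial time to $t=1$, the nonlinearity has the explicit kernel $(2\pi t)^{-1}e^{-ip/t}$ in the physical variable $z$, where $p$ is a quadratic form. This comes from the factorization of the free group used in \cite{HN}. The averaging error is then governed by the scalar integrals $\int e^{i\omega t/\ep^2-ip/t}\,dt/t$, which we estimate in $\ell^2_\omega$. As in \cite{HPTV,HT}, Leibniz rules carry the $L^2$ bounds to stronger norms.

For large data we combine the asymptotics of \cite{DZ} with the projection formula of Hundertmark and Zharnitsky \cite{HZ} and a modified energy in the spirit of \cite{KM}. The growth of the error comes from the instability of the double vortex, cf.\ \cite{GGT}. We arrange that the averaging error excites its unstable mode.

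\subsection{Main results}
Throughout the paper $(X,X_-)$ is one of the pairs
\[
(\Sigma^k,\Sigma^{k-1})\quad(k\ge1,\ \Sigma^0=L^2),\qquad (S^+,S).
\]
We begin with the modified wave operators.

\begin{thm}\label{main1}
There are $\al_0,C>0$, depending only on $X$, with the following property. Let $\|\phi_0\|_X\le\al\le\al_0$. Then \eqref{lmt} has a solution $\phi\in C([0,\infty),X)$ with $\phi(0)=\phi_0$. For each $\ep\in(0,1]$ there is a solution $\psi^\ep\in C([0,\infty),X)$ of \eqref{ep}, with $\|\psi^\ep(0)\|_X\le2\al$, such that $\cD=\cD[\psi^\ep,\phi]$ satisfies, for all $t\ge0$,
\begin{align}
\|\cD(t)\|_{L^2}&\le C\al^3\ep^2(1+t)^{-1},\label{m1}\\
\|\cD(t)\|_{X_-}&\le C\al^3\ep^2(1+t)^{-1+C\al^2},\label{m2}\\
\|\cD(t)\|_{X}&\le C\al^3\ep\,(1+t)^{-1/2+C\al^2}.\label{m3}
\end{align}
\end{thm}

Next come modified scattering and the strong magnetic confinement limit.

\begin{thm}\label{main2}
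The constants $\al_0,C$ can be chosen so that the following also holds. If $\|\psi_0\|_X\le\al\le\al_0$ and $\ep\in(0,1]$, then \eqref{ep} has a solution $\psi^\ep\in C([0,\infty),X)$ with $\psi^\ep(0)=\psi_0$. Moreover:
\begin{enumerate}
\item There is exactly one solution $\phi^\ep\in C([0,\infty),X)$ of \eqref{lmt} with $\|\phi^\ep(0)\|_X\le2\al$ such that $\cD[\psi^\ep,\phi^\ep]$ satisfies \eqref{m1}--\eqref{m3}.
\item The solution $\phi$ of \eqref{lmt} with $\phi(0)=\psi_0$ satisfies, for all $t\ge0$,
\[
\|\cD[\psi^\ep,\phi](t)\|_{X_-}+\ep\|\cD[\psi^\ep,\phi](t)\|_X\le C\al^3\ep^2(1+t)^{C\al^2}.
\]
\end{enumerate}
\end{thm}

The case $X=S^+$ improves every estimate of \cite[Theorems 1.1 and 1.2]{K2}. The case $X=\Sigma^1$ needs only one derivative and one weight.

In the defocusing case we can also treat an open set of large data. Let $\varphi_0(x)=(2\pi)^{-1/2}e^{-|x|^2/4}$.

\begin{thm}\label{main3}
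Let $\lambda=1$, $0<\delta\le\frac1{100}$, and let $q_0\in H^1(\R)$ with $zq_0\in L^2(\R)$ be arbitrary. There are $r,\ep_0,C>0$ such that, for $\ep\le\ep_0$, every datum within $\Sigma^1$-distance $r$ of $\varphi_0(x)q_0(z)$ generates solutions of \eqref{ep} and \eqref{lmt} in $C([0,\infty),\Sigma^1)$. For such a solution of either equation, there is a global $\Sigma^1$ solution of the other such that
\[
\|\cD(t)\|_{L^2}\le C\ep^2(1+t)^{-1},\qquad\|\cD(t)\|_{\Sigma^1}\le C\ep(1+t)^{-1/2+9\delta}\qquad(t\ge0).
\]
\end{thm}

The last theorem gives the matching lower bounds.

\begin{thm}\label{main4}
Let $\lambda=\pm1$. There are $c,\nu,T_0,\ep_0>0$ with the following properties. For every sufficiently small $\al$ there is a solution $\phi$ of \eqref{lmt}, independent of $\ep$ and with $\|\phi(0)\|_X\le\al$, such that:
\begin{enumerate}
\item For every $\ep\in(0,1]$ and every solution of \eqref{ep} with $\|\psi^\ep(0)\|_X\le2\al$,
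\[
\limsup_{t\to\infty}\,t\,\|\cD[\psi^\ep,\phi](t)\|_{L^2}\ge c\al^3\ep^2.
\]
\item If $\ep\le\ep_0$ and $\psi^\ep(0)=\phi(0)$, then
\[
\|\cD[\psi^\ep,\phi](t)\|_{L^2}\ge c\al^3\ep^2(1+t)^{\nu\al^2}
\]
whenever $t\ge T_0$ and $(1+t)^{\nu\al^2}\le c(\al\ep)^{-2}$. In particular,
\[
\liminf_{\ep\to+0}\ \sup_{t\ge0}\|e^{it\cH/\ep^2}\psi^\ep(t)-\phi(t)\|_{L^2}\ge c^2\al.
\]
\end{enumerate}
Furthermore, let $X=\Sigma^k$, $\ep\in(0,1]$ and $t\ge T_0$. For all $\al$ small enough in terms of $t$, there is a datum with $\|\psi_0\|_X\le\al$ for which the pair in Theorem \ref{main2}{\rm(i)} satisfies
\begin{equation}\label{toplow}
\|\cD[\psi^\ep,\phi^\ep](t)\|_X\ge c\al^3\ep(1+t)^{-1/2}.
\end{equation}
\end{thm}

Thus \eqref{m1} is optimal, and so are the exponents $1$ and $-\frac12$ in \eqref{m3} for $X=\Sigma^k$. We do not claim that the factors $(1+t)^{C\al^2}$ in \eqref{m2} and \eqref{m3} are necessary. The approximation with the same datum is valid up to time $\ep^{-c/\al^2}$, and it can fail by time $\ep^{-C/\al^2}$.

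\begin{remark}
Arbitrary large data in the defocusing case remain open. In the focusing case Theorem \ref{main1} is false without smallness. Indeed, $\phi=\sqrt{4\pi}\,e^{it/2}\varphi_0(x)\operatorname{sech}z$ solves \eqref{lmt} with $\lambda=-1$. If $\cD[\psi^\ep,\phi]\to0$ in $\Sigma^1$, then time translates of $\psi^\ep$, multiplied by constant phases, converge in $H^1$ to $e^{-it\cH/\ep^2}\phi$, locally uniformly in time. This function would then solve \eqref{ep}, which is impossible because $\varphi_0^3$ is not a multiple of $\varphi_0$.
\end{remark}

\subsection{Organization of the paper}
Section \ref{preli} sets up the norms and the kernel of the nonlinearity. Section \ref{reson} contains the results on the resonant systems, which do not involve $\ep$. The averaging estimates are in Section \ref{struc}, and the theorems are proved in Section \ref{proof}.

\section{Preliminaries}\label{preli}

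\subsection{Notation}
We view a function on $\R^3$ as a function $F(z)$ with values in $L^2_x=L^2(\R^2)$. Its unitary Fourier transform in $z$ is $\hat F=\cF F$. The inner product $\langle\cdot,\cdot\rangle$ of $L^2_x$ is linear in the first entry. Trilinear maps are conjugate linear in the second entry, and we write a single argument when all three agree. Unless stated otherwise, implicit constants do not depend on $\ep$, $\al$ or time. We fix an even function $\chi\in C_0^\infty(\R)$ that is positive on $(-1,1)$, zero elsewhere, and equal to $1$ on $[-\frac12,\frac12]$.

The special Hermite functions $h_{n,m}$ $(n,m\in\N_0)$ form an orthonormal basis of $L_x^2$; see \cite{GHT}. They satisfy $\cH h_{n,m}=(n+\frac12)h_{n,m}$, depend on the polar angle through $e^{i(n-m)\vartheta}$, and have $h_{n,m}(0)=(2\pi)^{-1/2}\delta_{nm}$. We set $\mu=1/(4\pi)$ and
\[
\varphi_n=h_{0,n}=(2^nn!)^{-1/2}(x_1-ix_2)^n\varphi_0,\qquad g=h_{1,1}=(1-|x|^2/2)\varphi_0.
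\]
Integration in polar coordinates gives, for $k+m=l+n$,
\begin{equation}\label{coef}
\int\varphi_k\overline{\varphi_l}\varphi_m\overline{\varphi_n}\,dx=\mu\frac{(k+m)!}{2^{k+m}\sqrt{k!\,l!\,m!\,n!}},\qquad\int g^3\varphi_0\,dx=\frac\mu4.
\end{equation}

Mehler's formula gives $\|e^{-i\theta\cH}\|_{L^1\to L^\infty}\lesssim|\sin(\theta/2)|^{-1}$. Hence, by \cite{KT}, a solution of $i\partial_\theta u=\cH u+G$ on an interval of length at most $2\pi$ containing $\theta_0$ satisfies
\begin{equation}\label{str}
\|u\|_{L^q_\theta L^r_x}\lesssim\|u(\theta_0)\|_{L^2_x}+\|G\|_{L^{4/3}_{\theta,x}+L^1_\theta L^2_x},\qquad\tfrac1q+\tfrac1r=\tfrac12,\quad2\le r<\infty.
\end{equation}
Define the $2\pi$-periodic family
\[
\cT_\theta(f_1,f_2,f_3)=e^{i\theta\cH}\big(e^{-i\theta\cH}f_1\,\overline{e^{-i\theta\cH}f_2}\,e^{-i\theta\cH}f_3\big),
\]
and let $\Fav(f_1,f_2,f_3)$ be its mean. By \eqref{str} with $q=r=4$ and duality, $\Fav$ is bounded from $(L^2_x)^3$ to $L_x^2$.

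\subsection{Other norms}
Let $(\Lambda_1,\dots,\Lambda_6)=(z,-i\partial_z,x_1,x_2,-i\partial_{x_1},-i\partial_{x_2})$ and $\Lambda^\gamma=\Lambda_1^{\gamma_1}\cdots\Lambda_6^{\gamma_6}$. Let $e_j$ be the unit multi-indices. We use the equivalent norms
\[
\|F\|_X=\sum_{\gamma\in\Gamma}\|\Lambda^\gamma F\|_{L^2},\qquad\|F\|_{X_-}=\sum_{\gamma\in\Gamma_-}\|\Lambda^\gamma F\|_{L^2},\qquad\Gamma_-=\{\gamma\in\N_0^6:\gamma+e_1\in\Gamma\}.
\]
Here $\Gamma=\{|\gamma|\le k\}$ for $X=\Sigma^k$. For $X=S^+$ we write $\gamma=(a,b,\gamma')$ with $\gamma'\in\N_0^4$, and
\[
\Gamma=\{a=0,\ |\gamma'|\le N,\ b+|\gamma'|\le N+8\}\cup\{a=1,\ b+|\gamma'|\le N\}\cup\{2e_1\}.
\]
The same sums restricted to $|\gamma|\le n$ are denoted by $\|F\|_{X,n}$ and $\|F\|_{X_-,n}$. The sets $\Gamma$ and $\Gamma_-$ are stable under lowering an entry and under replacing a factor $z$ by $\partial_z$. So the order of the factors is immaterial, and $e^{\pm i\partial_z^2/2}$ is bounded on $X$ and on $X_-$.

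Call $\gamma$ \emph{interior} if $\gamma+e_j\in\Gamma$ for all $j$. In that case $\|\Lambda^\gamma F\|_{\Sigma^1}\lesssim\|F\|_X$.

\begin{lemma}\label{index}
If $\gamma^1+\gamma^2+\gamma^3\in\Gamma$, then at least two of the $\gamma^j$ are interior.
\end{lemma}

\begin{proof}
This is clear for $\Sigma^k$. For $S^+$, a non-interior index is of one of two types. Either $a=0$, and $|\gamma'|=N$ or $|\gamma|\ge N+1$; or $a\ge1$ and $|\gamma|\ge2$. The sum of two indices of the first type has $|\gamma'|=2N$ or $|\gamma|\ge2N+1>N+8$. A mixed sum has $a\ge1$ and $|\gamma|\ge N+2$. The sum of two of the second type has $a\ge2$ and $|\gamma|\ge4$. None of these sums belongs to $\Gamma$.
\end{proof}

For $t\ge1$ put
\[
V_tF=\cF(e^{iz^2/2t}F),\qquad|F|_t=\|V_tF\|_{L^\infty_\zeta L^2_x},\qquad\|F\|_Z=\|F\|_{L^2}+\|\hat F\|_{L^\infty_\zeta L^2_x}.
\]
This $Z$ norm is weaker than the one in \cite{HT,K2}. Estimating $L^1_zL^2_x$ norms by Cauchy--Schwarz, we get
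\begin{equation}\label{emb}
\|\hat F\|_{L^\infty L^2_x}+|F|_t\lesssim\|F\|_{L^2}^{1/2}\|zF\|_{L^2}^{1/2},\qquad\|V_tF-\hat F\|_{L^\infty L^2_x}\lesssim t^{-1/4}\|zF\|_{L^2}.
\end{equation}
For an interval $J$ and a Banach space $Y$, we write
\[
\|F\|_{Y(J)}=\sup_J\|F(t)\|_Y+\int_J\|\partial_tF\|_Y\,dt.
\]

\subsection{Full nonlinearity}
From now on the initial time is $t=1$. We set $\theta(t)=(t-1)/\ep^2$ and
\[
U(t)=e^{-it\partial_z^2/2}e^{i\theta(t)\cH}\psi^\ep(t-1),\qquad W(t)=e^{-it\partial_z^2/2}\phi(t-1).
\]
Then $\cD(t-1)=e^{i\partial_z^2/2}(U-W)(t)$, so it suffices to estimate $U-W$. We have $e^{it\partial_z^2/2}F(z)=(it)^{-1/2}e^{iz^2/2t}V_tF(z/t)$. Thus \eqref{ep} becomes
\begin{equation}\label{U}
i\partial_tU=\lambda\cN^t[U],\qquad\cN^t[F_1,F_2,F_3]=t^{-1}V_t^{-1}\cT_{\theta(t)}(V_tF_1,V_tF_2,V_tF_3).
\end{equation}
Define $\cR^t$ by replacing $V_t$ with $\cF$ in this formula. Define $\cN_0^t$ and $\cR_0^t$ from $\cN^t$ and $\cR^t$ by replacing $\cT_{\theta(t)}$ with $\Fav$. Finally let $\tN^t=\cN^t-\cN^t_0$ and $\tR^t=\cR^t-\cR^t_0$.

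The convolution theorem gives
\begin{equation}\label{kernel}
\cN^t[F_1,F_2,F_3](z)=\frac1{2\pi t}\iint e^{-ip/t}\cA(\theta(t))\,dz_1dz_3,
\end{equation}
where
\[
z_2=z_1+z_3-z,\qquad p=(z_1-z_2)(z_3-z_2),\qquad\cA(\theta)=\cT_\theta(F_1(z_1),F_2(z_2),F_3(z_3)).
\]
For $\cR^t$ the factor $e^{-ip/t}$ is absent. The subscript $0$ replaces $\cA$ by its mean, and the tilde subtracts the mean. Set
\begin{align*}
[F_1,F_2,F_3]&=\min_{\{a,b,c\}=\{1,2,3\}}\|F_a\|_{L^2}\|F_b\|_{\Sigma^1}\|F_c\|_{\Sigma^1},\\
[F_1,F_2,F_3]_z&=[zF_1,F_2,F_3]+[F_1,zF_2,F_3]+[F_1,F_2,zF_3].
\end{align*}

\begin{lemma}\label{ker}
With $\|\cA\|=\|\cA\|_{L^2((0,2\pi),L^2_x)}$, we have
\begin{align*}
\Big\|\iint\|\cA\|\,dz_1dz_3\Big\|_{L^2_z}&\lesssim[F_1,F_2,F_3],\\
\Big\|\iint|p|^{1/2}\|\cA\|\,dz_1dz_3\Big\|_{L^2_z}&\lesssim[F_1,F_2,F_3]_z.
\end{align*}
\end{lemma}

\begin{proof}
Let $n_F(z)=\langle z\rangle\|F(z)\|_{L^2_x}+\|xF(z)\|_{L_x^2}+\|\nabla_xF(z)\|_{L^2_x}$, so that $\|n_F\|_{L^2}\lesssim\|F\|_{\Sigma^1}$. The operators $e^{i\theta\cH}\partial_{x_j}e^{-i\theta\cH}$ are linear combinations of $x$ and $\nabla_x$ with bounded coefficients. Hence \eqref{str} and the inequality $\|u\|_{L^\infty_x}\lesssim\|u\|_{L^r_x}^{1-2/r}\|\nabla u\|_{L^r_x}^{2/r}$ give
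\[
\|e^{-i\theta\cH}F(z)\|_{L^q_\theta L^\infty_x}\lesssim\langle z\rangle^{-2/q}n_F(z),\qquad q=3,6.
\]
Put the factor $F_a$ in $L^\infty_\theta L^2_x$. For the other two factors use $q=3$ at the larger of $|z_b|,|z_c|$, and $q=6$ at the smaller. This gives
\[
\|\cA\|\lesssim\|F_a(z_a)\|_{L^2_x}\,\frac{n_{F_b}(z_b)\,n_{F_c}(z_c)}{\max(\langle z_b\rangle,\langle z_c\rangle)^{2/3}\min(\langle z_b\rangle,\langle z_c\rangle)^{1/3}}.
\]
The kernel $\max^{-2/3}\min^{-1/3}$ is bounded on $L^2(\R)$, by Schur's test with the weight $\langle z\rangle^{-1/2}$. Take $z_b,z_c$ as the integration variables. Then $z_a$ is a translate of $\pm z$, and Minkowski's inequality gives the first bound. The second follows from the first, since $|p|^{1/2}\le|z_1|+|z_2|+|z_3|$.
\end{proof}

Every real linear combination $\Lambda$ of the $\Lambda_j$ obeys the Leibniz rule
\begin{equation}\label{leib}
\Lambda\,\mathcal O[F_1,F_2,F_3]=\mathcal O[\Lambda F_1,F_2,F_3]-\mathcal O[F_1,\Lambda F_2,F_3]+\mathcal O[F_1,F_2,\Lambda F_3]
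\end{equation}
for $\mathcal O[F_1,F_2,F_3]=F_1\overline{F_2}F_3$. Conjugation by $e^{i\theta\cH}$, $V_t$ or $\cF$ preserves the real span of the $\Lambda_j$. So \eqref{leib} holds for all the trilinear maps above and for their time integrals. For any such map, Lemma \ref{index} and density give
\begin{equation}\label{lift}
\begin{aligned}
\|\mathcal O\|_{L^2}\le B[F_1,F_2,F_3]\quad&\Longrightarrow\quad\|\mathcal O\|_X\lesssim B\textstyle\prod_j\|F_j\|_X,\\
\|\mathcal O\|_{L^2}\le B\big([F_1,F_2,F_3]+[F_1,F_2,F_3]_z\big)\quad&\Longrightarrow\quad\|\mathcal O\|_{X_-}\lesssim B\textstyle\prod_j\|F_j\|_X.
\end{aligned}
\end{equation}
The same is true if the norms of $\mathcal O$ are integrated in time.

\section{Resonant systems}\label{reson}

\subsection{Partial resonant system}
In terms of $W$, equation \eqref{lmt} reads
\begin{equation}\label{pr}
i\partial_tW=\lambda\cN_0^t[W].\tag{PR}
\end{equation}

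\begin{lemma}\label{N0}
For $t\ge1$ and $\{a,b,c\}=\{1,2,3\}$, with the arguments $F_1,F_2,F_3$ suppressed,
\begin{gather}
\|\cN_0^t\|_{L^2}\lesssim t^{-1}\|F_a\|_{L^2}|F_b|_t|F_c|_t,\label{N01}\\
\|\cN_0^t\|_X+\|\cR_0^t\|_X+t^{1/2}\|\cN_0^t-\cR_0^t\|_{X_-}\lesssim t^{-1}\textstyle\prod_j\|F_j\|_X,\label{N02}\\
\|\cN_0^t-\cR_0^t\|_Z\lesssim t^{-5/4}\textstyle\prod_j\|F_j\|_{\Sigma^1}.\label{N03}
\end{gather}
\end{lemma}

\begin{proof}
The boundedness of $\Fav$ gives \eqref{N01}. For \eqref{N02} use \eqref{kernel}, the bound $|e^{-ip/t}-1|\lesssim|p/t|^{1/2}$, Lemma \ref{ker} and \eqref{lift}. Then \eqref{N03} follows from \eqref{N02} with $X=\Sigma^1$ and \eqref{emb}.
\end{proof}

In particular \eqref{pr} is an ordinary differential equation in $X$. We say that $F\in C(I,X)$ is \emph{$K$-controlled} on $I\subset[1,\infty)$ if
\[
\|F(t)\|_Z\le K\al,\qquad\|F(t)\|_X\le K\al\,t^{K\al^2}\qquad(t\in I).
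\]
Whenever this term is used, $\al$ is small in terms of $K$, and constants may depend on $K$. By \eqref{emb}, a controlled function satisfies $|F(t)|_t\lesssim\al$.

\begin{prop}\label{apW}
There is $K_0$ such that, for small $\al$, every solution of \eqref{pr} with $\|W(1)\|_X\le2\al$ is global and $K_0$-controlled.
\end{prop}

\begin{proof}
The first step is the argument of \cite{HN}. Let $w_n=\|W\|_{X,n}$. Since $\langle\Fav(f),f\rangle$ is real, $w_0$ is conserved. By \eqref{leib}, \eqref{N01} and \eqref{N03},
\[
\partial_tw_1\lesssim t^{-1}|W|_t^2w_1,\qquad\partial_t\|\hat W(t,\zeta)\|_{L^2_x}\lesssim t^{-5/4}w_1^3.
\]
As long as $|W|_t\le K\al$, we obtain $w_1\le2\al t^{CK^2\al^2}$. For small $\al$ this gives $\|W\|_Z+|W|_t\le C\al$, with $C$ independent of $K$. The bootstrap closes for large $K$.

Now let $n\ge2$, and expand $\Lambda^\gamma\cN_0^t[W]$ by \eqref{leib} for $\gamma\in\Gamma$, $|\gamma|\le n$. The terms in which $\Lambda^\gamma$ falls on one factor are $O(\al^2t^{-1}w_n)$. In any other term all three indices have length at most $n-1$. By Lemma \ref{index} we can select two interior indices, one of which has length at most $n-2$. (If $n=2$, one index is zero, and we select it.) Estimating these two factors in $|\cdot|_t$ by \eqref{emb}, we bound the term by $Ct^{-1}w_{n-1}^{5/2}w_n^{1/2}$. Thus
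\[
\partial_tw_n\lesssim\al^2t^{-1}\big(w_n+\al^{-4}w_{n-1}^5\big).
\]
Gronwall's lemma and induction give $w_n\le C_n\al t^{C_n\al^2}$.
\end{proof}

\begin{lemma}\label{stab}
Let $F,G$ be $K$-controlled on $[t_0,t_1]$. Let $D=F-G$ and $Y\in\{L^2,X_-,X\}$. Suppose that, for $\tau=t_0$ or $\tau=t_1$,
\[
D(t)=-i\lambda\int_\tau^t\big(\cN_0^s[F]-\cN_0^s[G]\big)\,ds+E(t).
\]
\begin{enumerate}
\item If $\tau=t_1$ and $\|E(t)\|_Y\le at^{-\beta}$ with $\beta\ge\frac13$, then $\|D(t)\|_Y\lesssim at^{-\beta+C\al^2}$. For $Y=L^2$ the factor $t^{C\al^2}$ can be omitted.
\item If $\tau=t_0=1$ and $\|E(t)\|_Y\le a$, then $\|D(t)\|_Y\lesssim at^{C\al^2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $d_n=\|D\|_{Y,n}$, $d_{-1}=0$ and $M=K\al t^{K\al^2}$. For $Y=L^2$ only $n=0$ is needed. Write $\cN_0^t[F]-\cN_0^t[G]$ as three terms with a factor $D$, and apply $\Lambda^\gamma$ with $|\gamma|\le n$. If all of $\Lambda^\gamma$ falls on $D$, the term is $O(\al^2t^{-1}d_n)$. Otherwise the index on $D$ has length at most $n-1$. If the other two indices lie in $\Gamma_-$, which is automatic for $Y=X_-$, then \eqref{N01} and \eqref{emb} give $O(t^{-1}M^2d_{n-1})$. If one of them does not, the remaining two are interior by Lemma \ref{index}, and we get $O(t^{-1}M^2d_{n-1}^{1/2}d_n^{1/2})$. Altogether,
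\[
\|\cN_0^t[F]-\cN_0^t[G]\|_{Y,n}\lesssim\al^2t^{-1}\big(d_n+t^{4K\al^2}d_{n-1}\big).
\]
In case (i), put $m_n=\sup t^{\beta-4nK\al^2}d_n(t)$. The exponents are at least $\frac14$, so integration gives $m_n\le a+C\al^2(m_n+m_{n-1})$. Hence $m_n\lesssim a$. Case (ii) follows from Gronwall's lemma and induction on $n$.
\end{proof}

\subsection{Full resonant system}
The rest of this section is needed only for Theorems \ref{main3} and \ref{main4}. In the time $s=\log t$, the system $i\partial_tG=\lambda\cR_0^t[G]$ says that $f=\hat G(\zeta)$ solves, for each $\zeta$,
\begin{equation}\label{fr}
i\partial_sf=\lambda\Fav(f).\tag{FR}
\end{equation}
This equation conserves $\|f\|_{L^2_x}$ and the Hamiltonian $\langle\Fav(f),f\rangle$.

On $\R^2_x\times\R^2_{x'}$ let $x_\pm=(x\pm x')/\sqrt2$, and let $P$ be the orthogonal projection onto the functions that are radial in $x_-$. The formula of \cite{HZ} takes the form
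\begin{equation}\label{HZ}
\langle\Fav(f_1,f_2,f_3),f_4\rangle=\mu\,\langle P(f_1\otimes f_3),f_2\otimes f_4\rangle_{L^2(\R^4)}.
\end{equation}
To verify it, write $G=\sum G_{n,m}(x_+)h_{n,m}(x_-)$ and note that $\cH_x+\cH_{x'}=\cH_{x_+}+\cH_{x_-}$. The restriction of $e^{-i\theta(\cH_x+\cH_{x'})}G$ to $x=x'$ is
\[
(2\pi)^{-1/2}\sum_ne^{-i\theta(n+1/2)}(e^{-i\theta\cH}G_{n,n})(\sqrt2x).
\]
The mean in $\theta$ of its squared $L^2_x$ norm is $\mu\sum_n\|G_{n,n}\|^2=\mu\|PG\|^2$. Polarization gives \eqref{HZ}.

Define the defect
\[
\fd(f)=\|(1-P)(f\otimes f)\|_{L^2(\R^4)},\qquad\mu\,\fd(f)^2=\mu\|f\|_{L^2_x}^4-\langle\Fav(f),f\rangle.
\]
It is conserved by \eqref{fr}, is Lipschitz on bounded sets, and vanishes on $\mathbb C\varphi_0$. By \eqref{HZ},
\begin{equation}\label{defect}
\|\Fav(f,w,f)-\mu\langle f,w\rangle f\|_{L^2_x}\le\mu\,\fd(f)\|w\|_{L^2_x}.
\end{equation}

Averaging in $\theta$ and in the polar angle shows that, for $\mathbf a,\mathbf b,\mathbf c\in\N_0^2$, the function $\Fav(h_{\mathbf a},h_{\mathbf b},h_{\mathbf c})$ is the orthogonal projection of $h_{\mathbf a}\overline{h_{\mathbf b}}h_{\mathbf c}$ onto $h_{\mathbf a-\mathbf b+\mathbf c}$. It is zero if that index has a negative entry. In particular $\Fav(g)=\mu_gg$ and $\Fav(\varphi_2)=\mu_2\varphi_2$, with $\mu_g>0$ and $\mu_2=3\mu/8$. Substituting $f=e^{-i\lambda\mu_2s}(\varphi_2+\xi)$ in \eqref{fr} gives $\partial_s\xi=\mathbf L\xi+O(\|\xi\|^2+\|\xi\|^3)$, where
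\[
\mathbf L\xi=-i\lambda\big(2\Fav(\xi,\varphi_2,\varphi_2)+\Fav(\varphi_2,\xi,\varphi_2)-\mu_2\xi\big).
\]
We need the instability of $\varphi_2$ (cf.\ \cite{GGT}) in the following quantitative form.

\begin{lemma}\label{vortex}
Let $\nu_0=\mu\sqrt{47}/64$. Then $\|e^{s\mathbf L}\|\lesssim e^{\nu_0s}$ on $L_x^2$ for $s\ge0$. There is $c_*\in\mathbb C$ such that $\ell(\xi)=\langle\xi,\varphi_0\rangle+c_*\overline{\langle\xi,\varphi_4\rangle}$ satisfies $|\ell(e^{s\mathbf L}\xi)|=e^{\nu_0s}|\ell(\xi)|$.
\end{lemma}

\begin{proof}
On the orthogonal complement of $\varphi_0,\dots,\varphi_4$, the operator $i\mathbf L$ is diagonal with real entries, so the flow is unitary there. By \eqref{coef}, the vectors $y_k=(\langle\xi,\varphi_k\rangle,\overline{\langle\xi,\varphi_{4-k}\rangle})^{\mathsf T}$ solve $i\partial_sy_k=\frac{\lambda\mu}{32}\mathbf M_ky_k$, with
\[
\mathbf M_0=\begin{pmatrix}4&\sqrt{24}\\-\sqrt{24}&-3\end{pmatrix},\quad
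\mathbf M_1=\begin{pmatrix}12&\sqrt{96}\\-\sqrt{96}&-8\end{pmatrix},\quad
\mathbf M_2=\begin{pmatrix}12&12\\-12&-12\end{pmatrix}.
\]
The eigenvalues of $\mathbf M_0$ are $(1\pm i\sqrt{47})/2$, those of $\mathbf M_1$ are $0$ and $4$, and $\mathbf M_2^2=0$. Take for $(1,c_*)$ the left eigenvector of $\mathbf M_0$ with eigenvalue $(1+i\lambda\sqrt{47})/2$.
\end{proof}

\subsection{Linearization near Gaussian profiles}
Let $\lambda=1$. The linearization of \eqref{pr} at a solution $W$ is
\begin{equation}\label{lin}
\partial_tG=\cB_WG:=-i\big(2\cN_0^t[G,W,W]+\cN_0^t[W,G,W]\big).
\end{equation}
By \eqref{leib}, both $iW$ and $i\Lambda_jW$ solve \eqref{lin}. For amplitude $A$, Gronwall's lemma only gives the growth $t^{CA^2}$. The next lemma makes the exponent small.

\begin{lemma}\label{slow}
For $A\ge1$ and $\delta>0$ there are $\eta>0$ and $C_A\ge1$ with the following property. Let $W\in C(I,\Sigma^1)$ solve \eqref{pr}. Suppose that $v(t)=V_tW(t)$ satisfies
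\begin{equation}\label{hyp}
\|v(t,y)\|_{L^2_x}\le A,\qquad\fd(v(t,y))\le\eta,\qquad\|v(t,y)-v(t,y')\|_{L^2_x}\le\eta
\end{equation}
whenever $t\in I$ and $|y-y'|\le t^{-1/2}$. Then every $L^2$ solution of \eqref{lin} satisfies
\[
\|G(t)\|_{L^2}\le C_A\max(t/s,s/t)^\delta\|G(s)\|_{L^2}\qquad(s,t\in I).
\]
\end{lemma}

\begin{proof}
Let a dot denote $t\partial_t$, and put $\kappa=-\partial_y^2/(2t)$ and $w=V_tG$. Then
\[
i\dot v=\kappa v+\Fav(v),\qquad i\dot w=\kappa w+2\Fav(w,v,v)+\Fav(v,w,v).
\]
Constants in this proof depend on $A$ and $\delta$, but not on $\eta\le1$.

Let $u$ be the convolution of $v$ in $y$ with $t^{1/2}\chi(t^{1/2}y)/\int\chi$. Derivatives of this kernel in $y$ or $t$ have integral zero. So \eqref{hyp} gives $\|u\|_{L^2_x}\le A$, and shows that
\[
u-v,\qquad t^{-1/2}\partial_yu,\qquad t^{-1}\partial_y^2u,\qquad i\dot u-\Fav(u),\qquad\fd(u)
\]
are $O(\eta)$, uniformly in $y$. The operator $\cL f=2\Fav(f,u,u)-\mu\langle f,u\rangle u$ is self-adjoint on $L^2_x$. Write $\rho=\langle w,u\rangle=\rho_1+i\rho_2$ with $\rho_1,\rho_2$ real. By \eqref{defect},
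\[
i\dot u=\cL u+O(\eta),\qquad i\dot w=\kappa w+\cL w+2\mu\rho_1u+O(\eta)w.
\]
The terms with $\cL$ cancel in $\dot\rho$, and we find
\[
\dot\rho_1=\operatorname{Im}\langle\kappa w,u\rangle+O(\eta)\|w\|_{L_x^2}.
\]

Let $\sigma=(\delta/A)^2$, let $B\in\{\sigma,\sigma+2\mu A^2\}$, and put $Q=(B+\kappa)^{-1}$. Let $a$ be multiplication by $u$, pairing with $u$, or the operator $\cL$. Since $[\kappa,a]=-(2t)^{-1}(2\partial_y\circ a_y-a_{yy})$, the operators
\begin{equation}\label{comm}
Q[\kappa,a],\qquad[Q,a]=-Q[\kappa,a]Q,\qquad[t^{-1/2}\partial_yQ,a]
\end{equation}
have norm $O(\eta)$ on $L^2$. Below, $(\cdot,\cdot)$ is the $L^2$ inner product in all the variables present, and errors $O(\eta)\|w\|_{L^2}^2$ are omitted. From \eqref{comm} we get $\|Q\rho\|^2\le A^2\|Qw\|^2$ and $(\kappa Q^2\rho,\rho)\le A^2(\kappa Q^2w,w)$. These operators are real, and $Q=BQ^2+\kappa Q^2$. Therefore
\begin{equation}\label{rho}
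(\kappa Q^2\rho_1,\rho_1)\le A^2(\kappa Q^2w,w),\qquad(Q\rho_2,\rho_2)\le A^2(Qw,w).
\end{equation}

Set $m=(\sigma+\kappa)Q=1-(B-\sigma)Q$ and
\[
\cE=(mw,w)+2\mu(Q\rho_1,\rho_1)\simeq\|w\|_{L^2}^2.
\]
This quantity is differentiable, because $\|w\|_{L^2}=\|G\|_{L^2}$ and all other terms contain the smoothing operator $Q$. By \eqref{comm}, the contribution of $\dot w$ to $\dot\cE$ is $-4\mu(m\rho_1,\rho_2)$, and that of $\dot\rho_1$ is $4\mu(\kappa Q\rho_1,\rho_2)$. As $\dot Q=\kappa Q^2$, we obtain
\[
\dot\cE=-4\mu\sigma(Q\rho_1,\rho_2)+\Theta,\qquad\Theta=2\mu(\kappa Q^2\rho_1,\rho_1)-(B-\sigma)(\kappa Q^2w,w).
\]
Using \eqref{rho}, $\sigma Q\le m$ and $2\mu<1$, we have
\[
4\mu\sigma|(Q\rho_1,\rho_2)|\le2\mu\sqrt\sigma\big(A(Q\rho_1,\rho_1)+A^{-1}\sigma(Q\rho_2,\rho_2)\big)\le A\sqrt\sigma\,\cE=\delta\cE.
\]
For $B=\sigma+2\mu A^2$, \eqref{rho} gives $\Theta\le0$. For $B=\sigma$ we have $\Theta\ge0$. Restoring the errors and taking $\eta$ small, we get $\dot\cE\le2\delta\cE$ for the first choice of $B$, and $\dot\cE\ge-2\delta\cE$ for the second. These are the required bounds forward and backward in time.
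\end{proof}

\section{Structure of the nonlinearity}\label{struc}
In this section $T\ge1$, $\ep\in(0,1]$, and $J\subset[T,2T]$ is a compact interval. We put $l_J=|J|^{1/2}(|J|+\ep^2)^{1/2}$.

\begin{prop}\label{nl1}
Let $F_j\in W^{1,1}(J,X)$, $\Pi=\prod_j\|F_j\|_{X(J)}$ and $\{a,b,c\}=\{1,2,3\}$. With the arguments $F_1(t),F_2(t),F_3(t)$ suppressed,
\begin{gather}
\int_J\|\cN^t\|_X\,dt+T^{1/2}\int_J\|\cN^t-\cR^t\|_{L^2}\,dt\lesssim l_JT^{-1}\Pi,\label{t1}\\
\int_J\|\cN^t\|_{L^2}\,dt\lesssim l_JT^{-1}\|F_a\|_{L^2(J)}\|F_b\|_{X(J)}\|F_c\|_{X(J)},\label{t2}\\
\Big\|\int_J\tN^t\,dt\Big\|_X\lesssim\ep T^{-1/2}\Pi,\qquad\Big\|\int_J\tN^t\,dt\Big\|_{X_-}\lesssim\ep^2T^{-1}\Pi,\label{t3}\\
\Big\|\int_J(\tN^t-\tR^t)\,dt\Big\|_{L^2}\lesssim\ep^2T^{-3/2}\Pi.\label{t4}
\end{gather}
Here $\|\cdot\|_{L^2(J)}$ is the norm $\|\cdot\|_{Y(J)}$ with $Y=L^2(\R^3)$.
\end{prop}

By \eqref{t1} and the contraction principle in $X(J)$, equation \eqref{U} is locally well-posed in $X$ in both time directions, with a lifespan depending only on the $X$ norm. These are the usual solutions, since uniqueness in $C(J,\Sigma^1)$ holds by the standard Strichartz argument. By \eqref{t2}, solutions that stay bounded in $X$ on a compact interval depend Lipschitz continuously on their data in $L^2$.

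The next proposition estimates the averaging error along a solution. In its last bound the growing norm $M$ occurs only together with a negative power of $T$. This is why \eqref{m1} has no loss.

\begin{prop}\label{nl2}
There is $c_0>0$ with the following property. Let $U$ solve \eqref{U} on $J$, with $\|U(t)\|_Z\le a$, $\|U(t)\|_X\le M$ and $\ep^2M^2\le c_0T$. Put $M_1=M+M^3$ and $b=a+T^{-1/6}M_1$. Then
\begin{equation}\label{var}
\int_J\|\partial_tU\|_X\,dt\lesssim(|J|+\ep^2)T^{-1}M^3,
\end{equation}
and $E_J=\int_J\tN^t[U(t)]\,dt$ satisfies
\[
\|E_J\|_X\lesssim\ep T^{-1/2}M_1^3,\qquad\|E_J\|_{X_-}\lesssim\ep^2T^{-1}M_1^3,\qquad\|E_J\|_{L^2}\lesssim\ep^2T^{-1}(b^3+b^5).
\]
\end{prop}

\subsection{The fast oscillations}

\begin{lemma}\label{osc}
Let $\cA$ be a $2\pi$-periodic $L^2_x$-valued function with mean zero and with $\|\cA\|_{L^2((0,2\pi),L_x^2)}\le1$. For all $p\in\R$,
\begin{align}
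\Big\|\int_Je^{-ip/t}\cA(\theta(t))\frac{dt}t\Big\|_{L^2_x}&\lesssim\min\big\{\ep T^{-1/2},\ \ep^2T^{-1}+\ep^2T^{-3/2}|p|^{1/2}\big\},\label{o1}\\
\Big\|\int_J(e^{-ip/t}-1)\cA(\theta(t))\frac{dt}t\Big\|_{L^2_x}&\lesssim\ep^2T^{-3/2}|p|^{1/2}.\label{o2}
\end{align}
\end{lemma}

\begin{proof}
Expand $\cA$ in a Fourier series. By Cauchy--Schwarz and Parseval, it suffices to estimate $k_\omega(p)$ and $k_\omega(p)-k_\omega(0)$ in $\ell^2(\mathbb Z\setminus\{0\})$, where
\[
k_\omega(p)=\int_Je^{i\Phi(t)}\frac{dt}t,\qquad\Phi(t)=\frac{\omega t}{\ep^2}-\frac pt.
\]
The derivative $\Phi'=\omega/\ep^2+p/t^2$ is monotone. Let $\Omega=\ep^2|p|/T^2$. We use van der Corput's lemma \cite[Chapter VIII]{St}.

If $|\omega|\notin[\Omega/8,2\Omega]$, then $|\Phi'|\ge|\omega|/(2\ep^2)$, so $|k_\omega|\lesssim\ep^2/(|\omega|T)$. The remaining $\omega$ exist only if $\Omega\ge\frac12$, and there are at most $4\Omega$ of them. For these we have $|\Phi''|\ge\Omega/(4\ep^2T)$, so $|k_\omega|\lesssim\ep(T\Omega)^{-1/2}$. Therefore
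\[
\|k_\omega(p)\|_{\ell^2}\lesssim\ep^2T^{-1}+\ep T^{-1/2}\mathbf 1_{\{\Omega\ge1/2\}}.
\]
This gives \eqref{o1}, because $\mathbf 1_{\{\Omega\ge1/2\}}\lesssim\min(1,\Omega^{1/2})$.

For $|p|\ge T$, \eqref{o2} follows from \eqref{o1} applied with $p$ and with $0$. For $|p|\le T$, the supremum and the variation of $(e^{-ip/t}-1)/t$ on $J$ are $O(|p|T^{-2})$. One integration by parts gives $|k_\omega(p)-k_\omega(0)|\lesssim\ep^2|\omega|^{-1}|p|T^{-2}$, which suffices.
\end{proof}

\subsection{Proof of Propositions \ref{nl1} and \ref{nl2}}

\begin{proof}[Proof of Proposition \ref{nl1}]
First let the $F_j$ be independent of time. By \eqref{kernel}, Lemma \ref{ker} and Minkowski's inequality, $\|\cN^t\|_{L^2}\le t^{-1}n(\theta(t))$ for a periodic function $n$ with $\|n\|_{L^2(0,2\pi)}\lesssim[F_1,F_2,F_3]$. Cauchy--Schwarz gives $\int_Jn(\theta(t))\,dt\lesssim l_J\|n\|_{L^2}$. The same argument applies to $\cN^t-\cR^t$, with an extra factor $t^{-1/2}$ and with $[F_1,F_2,F_3]_z$. Together with \eqref{lift}, this proves \eqref{t1} and \eqref{t2}. For \eqref{t3} and \eqref{t4}, integrate \eqref{kernel} in time and apply Lemma \ref{osc}, Lemma \ref{ker} and \eqref{lift}, in this order.

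For general $F_j$ we use the usual transference argument. Write $J=[t_-,t_+]$ and $F_j(t)=\int_{[t_-,t]}d\mathsf m_j$, where $d\mathsf m_j=F_j(t_-)\delta_{t_-}+\partial_sF_j\,ds$. The total variation of $\mathsf m_j$ in a space $Y$ is at most $\|F_j\|_{Y(J)}$. For each of our trilinear maps $\mathcal O^t$, Fubini's theorem gives
\[
\int_J\mathcal O^t[F_1(t),F_2(t),F_3(t)]\,dt=\iiint\Big(\int_{\max s_j}^{t_+}\mathcal O^t\,dt\Big)[d\mathsf m_1(s_1),d\mathsf m_2(s_2),d\mathsf m_3(s_3)].
\]
The corresponding inequality holds with the norm inside the time integral. The bounds for constant inputs are uniform over subintervals of $J$, so the proposition follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{nl2}]
Cut $J$ into $O(1+|J|/\ep^2)$ intervals $J_k=[t_k,t_{k+1}]$ of length $2\pi\ep^2$, except that the last may be shorter. By \eqref{t1}, the function $y(t)=\int_{t_k}^t\|\partial_sU\|_X\,ds$ satisfies $y\le C\ep^2T^{-1}(M+y)^3$ on $J_k$. If $c_0$ is small, continuity gives $y\le M$ and $y\lesssim\ep^2T^{-1}M^3$. Summation proves \eqref{var}. Thus $\|U\|_{X(J)}\lesssim M_1$, and \eqref{t3} gives the bounds in $X$ and $X_-$.

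By \eqref{t4}, replacing $\tN^t$ by $\tR^t$ changes $E_J$ by $O(\ep^2T^{-1}b^3)$ in $L^2$. It remains to estimate $\int_J\tR^t[U]\,dt$. For fixed $\zeta$, the function $f(t)=\hat U(t,\zeta)$ solves
\[
i\partial_tf=\lambda t^{-1}\cT_{\theta(t)}(f)+e,\qquad e=\lambda\cF(\cN^t-\cR^t)[U].
\]
By \eqref{t1}, $\int_{J_k}\|e\|_{L^2_{\zeta,x}}dt\lesssim\ep^2T^{-3/2}M^3\le\ep^2T^{-1}b^3$. On $J_k$ we use $\theta=\theta(t)$ as the time variable, and define
\[
\|f\|_k=\|f\|_{L^\infty_\theta L^2_x}+\|e^{-i\theta\cH}f\|_{L^4_{\theta,x}}.
\]
Two applications of \eqref{str} give
\begin{align*}
\|f\|_k&\lesssim a_k(\zeta):=\|f(t_k)\|_{L^2_x}+\int_{J_k}\|\partial_tf\|_{L^2_x}\,dt,\\
\|f-f(t_k)\|_k&\lesssim b_k(\zeta):=\ep^2T^{-1}a_k^3+\int_{J_k}\|e\|_{L^2_x}\,dt.
\end{align*}
Here $\|a_k\|_{L^2\cap L^\infty}\lesssim a+T^{-1}M^3\lesssim b$, and hence $\|b_k\|_{L^2}\lesssim\ep^2T^{-1}b^3$.

Over a full period, the integral of $t_k^{-1}(\cT_{\theta(t)}-\Fav)(f(t_k))$ is zero. We subtract it and use \eqref{str} again, to get
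\[
\Big\|\int_{J_k}(\cT_{\theta(t)}-\Fav)(f(t))\frac{dt}t\Big\|_{L^2_x}\lesssim\frac{\ep^2}Ta_k^2b_k+\frac{\ep^4}{T^2}a_k^3.
\]
The $L^2_\zeta$ norm of the right side is $O(\ep^4T^{-2}(b^5+b^3))$, and there are $O(T/\ep^2)$ periods. On the last interval we use no cancellation, and get $\ep^2T^{-1}\|a_k^3\|_{L^2}\lesssim\ep^2T^{-1}b^3$. Summing these bounds completes the proof.
\end{proof}

\section{Proof of the main theorems}\label{proof}

\subsection{Modified wave operators}\label{mwo}
Let $U$ be a $K$-controlled solution of \eqref{U} on $[t,t']$. Summing Proposition \ref{nl2} over dyadic intervals, we see that $E=\int_t^{t'}\tN^s[U]\,ds$ satisfies
\begin{equation}\label{rates}
\|E\|_{L^2}\lesssim\al^3\ep^2t^{-1},\quad\|E\|_{X_-}\lesssim\al^3\ep^2t^{-1+C\al^2},\quad\|E\|_X\lesssim\al^3\ep\,t^{-1/2+C\al^2}.
\end{equation}

\begin{lemma}\label{match}
Let $U$ solve \eqref{U} and let $W$ solve \eqref{pr}, with $U(t_1)=W(t_1)$. Suppose that one of them is $K$-controlled on $[1,t_1]$. Then both exist on $[1,t_1]$, and $U(t)-W(t)$ satisfies the three bounds in \eqref{rates} there, uniformly in $t_1$.
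\end{lemma}

\begin{proof}
On an interval $[t_0,t_1]$ where $\|U-W\|_X\le\al$, both solutions are $(K+C)$-controlled. We have
\begin{equation}\label{duh}
(U-W)(t)=i\lambda\int_t^{t_1}\big(\cN_0^s[U]-\cN_0^s[W]\big)\,ds+i\lambda\int_t^{t_1}\tN^s[U]\,ds.
\end{equation}
So \eqref{rates} and Lemma \ref{stab}(i) give the stated bounds on $[t_0,t_1]$. In particular $\|U-W\|_X\le C\al^3\le\al/2$. By continuity and the local theory, we can take $t_0=1$.
\end{proof}

\begin{prop}\label{apU}
For small $\al$, every solution of \eqref{U} with $\|U(1)\|_X\le\al$ is global and $K_0$-controlled, where $K_0$ is the constant in Proposition \ref{apW}.
\end{prop}

\begin{proof}
Suppose that $U$ is $2K_0$-controlled on $[1,t_1]$, and solve \eqref{pr} with $W(t_1)=U(t_1)$. Lemma \ref{match} gives $\|W(1)\|_X\le\al+C\al^3\le2\al$. By Proposition \ref{apW}, $U(t_1)=W(t_1)$ obeys the bounds with $K_0$. A continuity argument finishes the proof.
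\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
The shift of time and the change of norms only multiply $\al$ by a constant. So $W$ is global and controlled. Let $U_n$ solve \eqref{U} with $U_n(n)=W(n)$. By Lemma \ref{match}, $U_n-W$ obeys \eqref{rates} on $[1,n]$.

Since $X$ embeds compactly in $L^2$, a subsequence of $U_n(1)$ converges in $L^2$ and weakly in $X$. The limit is within $C\al^3$ of $W(1)$ in $X$. By Proposition \ref{apU} it generates a global solution $U$. The $L^2$ dependence on the data shows that $U_n(t)\to U(t)$ in $L^2$, and hence weakly in $X$, for each $t$. The bounds pass to the limit by lower semicontinuity. This proves \eqref{m1}--\eqref{m3}. Finally, \eqref{m3} at $t=0$ gives $\|\psi^\ep(0)\|_X\le2\al$.
\end{proof}

\subsection{Strong magnetic confinement limit}

\begin{proof}[Proof of Theorem \ref{main2}]
Global existence is Proposition \ref{apU}. For (i), repeat the preceding proof with the solutions $W_n$ of \eqref{pr} such that $W_n(n)=U(n)$. Their $L^2$ dependence on the data follows from \eqref{N01}. We denote the limit by $W^\ep$. If two small solutions $W,W'$ both satisfy \eqref{m1}, then \eqref{N01} and Gronwall's lemma give
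\[
\|(W-W')(1)\|_{L^2}\le t^{C\al^2}\|(W-W')(t)\|_{L^2}\to0\qquad(t\to\infty).
\]
This proves uniqueness. For (ii), apply Lemma \ref{stab}(ii) with $E(t)=-i\lambda\int_1^t\tN^s[U]\,ds$. By \eqref{rates}, this is $O(\al^3\ep^2)$ in $X_-$ and $O(\al^3\ep)$ in $X$.
\end{proof}

\begin{remark}
On a compact interval of existence of $W$ no smallness is needed. If $U(1)=W(1)\in\Sigma^1$ and $\ep$ is small, then Proposition \ref{nl2}, Lemma \ref{N0} and Gronwall's lemma give $\|U-W\|_{L^2}+\ep\|U-W\|_{\Sigma^1}\lesssim\ep^2$ as long as $\|U-W\|_{\Sigma^1}\le1$. By continuity this holds on the whole interval. For the cubic equation without a potential in $z$, the rate $\ep$ of \cite{K1} thus improves to $\ep^2$.
\end{remark}

\subsection{Large data}

\begin{proof}[Proof of Theorem \ref{main3}]
Take $X=\Sigma^1$ and $\lambda=1$. Constants may depend on $q_0$ and $\delta$. Let $q$ solve $i\partial_tq=-\frac12\partial_z^2q+\mu|q|^2q$ with $q(1)=q_0$. Since $\Fav(\varphi_0)=\mu\varphi_0$, the function $W_*=\varphi_0e^{-it\partial_z^2/2}q$ solves \eqref{pr}.

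After rescaling, the main theorem of \cite{DZ} (Theorem 1.10 in the arXiv version) states that, uniformly in $z$,
\[
q(t,z)=t^{-1/2}a(z/t)\,e^{iz^2/2t-i\mu|a(z/t)|^2\log t}+o(t^{-1/2}).
\]
The function $a$ is given there explicitly in terms of the reflection coefficient, which belongs to $H^1\cap\langle z\rangle^{-1}L^2$ and has supremum norm less than $1$. The formula shows that $a$ is continuous and vanishes at infinity, and that $|a|^2\in H^1$. It follows that $A_*=\sup_t|W_*(t)|_t$ is finite. It also follows that the oscillation of $V_tW_*$ over distances $t^{-1/2}$ tends to zero. Moreover $\fd(V_tW_*)=0$.

Let $\eta$ and $C_A$ be given by Lemma \ref{slow} with $A=A_*+4$. Applying that lemma to $iW_*$ and $i\Lambda_jW_*$ for large times, we get $\|W_*(t)\|_{\Sigma^1}\le K_*t^\delta$ for all $t\ge1$. Put $K=C_A(K_*+1)$. For $1\le j\le4$ consider the condition
\begin{equation}\tag{C$_j$}
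|F(t)|_t\le A_*+j,\qquad\sup_y\fd(V_tF(t,y))\le j\eta/4,\qquad\|F(t)\|_{\Sigma^1}\le jKt^\delta.
\end{equation}
Since $\|\partial_yV_tF\|_{L^2}=\|zF\|_{L^2}$, condition (C$_4$) implies \eqref{hyp} for $t\ge T_1$, where $T_1\ge1$ is fixed so that $4KT_1^{\delta-1/4}\le\eta$.

\medskip\noindent\emph{Step 1. There is $r>0$ such that every solution of \eqref{pr} with $\|W(1)-W_*(1)\|_{\Sigma^1}\le3r$ is global and satisfies {\rm(C$_1$)}.}

We first choose $T_2\ge T_1$ large, and then $r$ so small that $W$ is as close to $W_*$ on $[1,T_2]$ as we need. Suppose that (C$_2$) holds on $[T_2,t]$. Lemma \ref{slow} gives
\[
\|W(t)\|_{\Sigma^1}\le C_A(t/T_2)^\delta(K_*+1)T_2^\delta=Kt^\delta.
\]
The polynomials $\|f\|_{L^2_x}^2$ and $\fd(f)^2$ are conserved by \eqref{fr}. By \eqref{N03}, their time derivatives along $\hat W(t,\zeta)$ are $O(t^{-5/4+3\delta})$. By \eqref{emb}, $V_tW-\hat W=O(t^{-1/4+\delta})$. So $\|V_tW(t,y)\|^2_{L_x^2}$ and $\fd(V_tW(t,y))^2$ change by $O(T_2^{-1/5})$ after time $T_2$, with a constant depending only on $A$ and $K$. This gives (C$_1$) and closes the bootstrap.

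\medskip\noindent\emph{Step 2. Let $U(t_1)=W(t_1)$, and let one of the two solutions satisfy {\rm(C$_2$)} on $[1,t_1]$. For small $\ep$, both exist on $[1,t_1]$, and $D=U-W$ satisfies}
\begin{equation}\label{large}
\|D(t)\|_{L^2}\lesssim\ep^2t^{-1},\qquad\|D(t)\|_{\Sigma^1}\lesssim\ep t^{-1/2+9\delta}.
\end{equation}

Assume that $\|D\|_{\Sigma^1}\le\ep^{1/2}$ on $[t_0,t_1]$. Then both solutions satisfy (C$_4$) there. Their $Z$ norms are bounded, by conservation of mass and \eqref{emb}. By Proposition \ref{nl2}, $E(t)=i\int_t^{t_1}\tN^s[U]\,ds$ obeys the two bounds in \eqref{large}.

We have $\|\cB_W\|_{L^2\to L^2}\lesssim t^{-1}$. Use Lemma \ref{slow} for times after $T_1$, and Gronwall's lemma for times before $T_1$. Duhamel's formula for $G-H$ then gives the following. If $\partial_t(G-H)=\cB_WG+e$ and $(G-H)(t_1)=0$, then
\begin{equation}\label{back}
\|G(t)\|_{L^2}\lesssim\|H(t)\|_{L^2}+\int_t^{t_1}(s/t)^\delta\big(s^{-1}\|H(s)\|_{L^2}+\|e(s)\|_{L^2}\big)\,ds.
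\end{equation}
First take $(G,H)=(D,E)$. Then $e$ is at least quadratic in $D$, and \eqref{N01} gives $\|e\|_{L^2}\lesssim\ep^{1/2}t^{-1}\|D\|_{L^2}$. Hence $\sup t\|D\|_{L^2}\lesssim\ep^2+\ep^{1/2}\sup t\|D\|_{L^2}$, which proves the first bound in \eqref{large}.

Next take $(G,H)=(i\Lambda_jD,i\Lambda_jE)$. By \eqref{leib}, $e=(\cB_U-\cB_W)(i\Lambda_jU)$. By \eqref{N01}, \eqref{emb} and the first bound,
\[
\|e\|_{L^2}\lesssim t^{-1+\delta}\|D\|_{L^2}^{1/2}\|zD\|_{L^2}^{1/2}\lesssim\ep t^{-3/2+\delta}.
\]
So \eqref{back} gives the second bound. For small $\ep$ it improves the assumption, and we can take $t_0=1$.

\medskip\noindent\emph{Step 3. Conclusion.}
Let $\|U(1)-W_*(1)\|_{\Sigma^1}\le2r$, and suppose that $U$ satisfies (C$_2$) on $[1,t_1]$. By Step 2, the solution with $W(t_1)=U(t_1)$ starts within $2r+C\ep\le3r$ of $W_*(1)$. By Step 1, $U(t_1)$ satisfies (C$_1$). Thus $U$ is global and satisfies (C$_1$).

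Finally, take a solution of either equation that starts within $r$ of $W_*(1)$, and match it at time $n$ with a solution of the other. By Step 2, the matched solutions start within $2r$ of $W_*(1)$ and obey \eqref{large}. We let $n\to\infty$ exactly as in Section \ref{mwo}.
\end{proof}

\subsection{Optimality}
We first identify the leading term of the error.

\begin{lemma}\label{expand}
Let $\|F\|_X\lesssim1$ and $\|U(1)-\al F\|_X\lesssim\al^3$, with $\al$ small. Let $W^\ep$ be the partner of $U$ from Theorem \ref{main2}{\rm(i)}. Then, for all $t\ge1$,
\[
(U-W^\ep)(t)=i\lambda\al^3\int_t^\infty\tN^s[F]\,ds+E(t),\qquad\|E(t)\|_{X_-}+\ep\|E(t)\|_X\lesssim\al^5\ep^2.
\]
\end{lemma}

\begin{proof}
Formula \eqref{duh} holds for $U-W^\ep$ with $t_1=\infty$. Its first integral satisfies the bound claimed for $E$, by \eqref{m2}, \eqref{m3} and the difference estimate in the proof of Lemma \ref{stab}. By \eqref{var}, $\|U-\al F\|_{X([T,2T])}\lesssim\al^3T^{1/10}$. Thus \eqref{t3}, summed over dyadic $T$, allows us to replace $U$ by $\al F$ in the second integral.
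\end{proof}

\begin{proof}[Proof of Theorem \ref{main4}]
It suffices to construct data of norm $O(\al)$, and then to rename $\al$. For (i) and (ii) we construct them in $X=\Sigma^k$ with $k\ge2$. This covers all cases, because $\Sigma^{N+8}\subset S^+$.

\medskip\noindent\emph{The solution $W$.}
Let $\beta\in(0,1]$ be a constant to be fixed below. Let $\hat f(\zeta)=e^{i\zeta^2/2}\chi(\zeta)$ and $\chi_2(\zeta)=\beta\chi(\zeta-2)$. Define
\[
\widehat{\Wa}(t,\zeta)=\al\hat f\,e^{-i\lambda\mu_g\al^2\chi^2\log t}\,g+\al\chi_2\,e^{-i\lambda\mu_2\al^2\chi_2^2\log t}\,\varphi_2,\qquad F=\al^{-1}\Wa(1).
\]
Since $\chi\chi_2=0$, we have $i\partial_t\Wa=\lambda\cR_0^t[\Wa]$. Also $\|\Wa\|_{\Sigma^j}\lesssim_j\al(1+\al^2\log t)^j$ for every $j$, and $\Wa$ is controlled. By \eqref{N02} for the pair $(\Sigma^{k+1},\Sigma^k)$,
\[
\int_t^\infty\|(\cN_0^s-\cR_0^s)[\Wa]\|_{\Sigma^k}\,ds\lesssim\al^3t^{-1/3}.
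\]
Solve \eqref{pr} backward from the value $\Wa(n)$ at time $n$. Lemma \ref{stab}(i), with the bootstrap and the limit argument of Section \ref{mwo}, produces a global controlled solution $W$ of \eqref{pr} such that
\begin{equation}\label{Wa}
\|W(t)-\Wa(t)\|_{\Sigma^k}\lesssim\al^3t^{-1/4}.
\end{equation}
The constants do not depend on $\beta$.

\medskip\noindent\emph{Proof of {\rm(i)}.}
Fix $\ep$, and let $U$ be any solution of \eqref{U} with small datum in $\Sigma^1$. We may assume that $\|U-W\|_{L^2}=O(1/t)$. Let $J=[t,t+\pi\ep^2]$. By \eqref{var}, \eqref{N02} and \eqref{Wa}, both $U$ and $W$ differ from the constant function $\Wa(t)$ by $O(t^{-1/4})$ in the norm $\|\cdot\|_{L^2(J)}$ of Proposition \ref{nl1}. The $\Sigma^1(J)$ norms of all three functions are $O(t^{1/100})$. Hence \eqref{t1}, \eqref{t2} and Lemma \ref{N0} give, in $L^2$,
\[
(U-W)(t+\pi\ep^2)-(U-W)(t)=-i\lambda\int_J\tR^s[\Wa(t)]\,ds+o(1/t).
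\]
By \eqref{coef},
\begin{equation}\label{gphi}
\langle\cT_\theta(g),\varphi_0\rangle=\tfrac\mu4e^{-i\theta}.
\end{equation}
So for $|\zeta|\le\frac12$, the $\varphi_0$ component of the Fourier transform of the last integral has modulus
\[
\frac\mu4\al^3\Big|\int_Je^{-i\theta(s)}\frac{ds}s\Big|=\frac{\mu\al^3\ep^2}{2t}+O(t^{-2}).
\]
Therefore $\limsup_{t\to\infty} t\|U-W\|_{L^2}\ge\mu\al^3\ep^2/4$.

\medskip\noindent\emph{Proof of {\rm(ii)}.}
Now let $U(1)=W(1)$ and $D=W^\ep-W$. The two parts of Theorem \ref{main2}, with $X_-\subset\Sigma^1$, give
\begin{equation}\label{Dup}
\|D(t)\|_{\Sigma^1}\lesssim\al^3\ep^2t^{C\al^2}.
\end{equation}
Since $F-gf=O(\beta)$ in $X$, Lemma \ref{expand} and \eqref{t3} give
\[
D(1)=-i\lambda\al^3\int_1^\infty\tN^t[gf]\,dt+O_{\Sigma^1}\big(\al^3\ep^2(\beta+\al^2)\big).
\]
The integral is radial in $x$, so it has no $\varphi_4$ component. By \eqref{gphi}, the $\varphi_0$ component of its Fourier transform is $\frac\mu4\int_1^\infty e^{-i\theta(t)}b(t,\zeta)\,dt$, where
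\[
b(t)=\cF e^{-it\partial_z^2/2}\big(|e^{it\partial_z^2/2}f|^2e^{it\partial_z^2/2}f\big).
\]
As $f$ is a Schwartz function, the scalar form of \eqref{kernel} gives $|\partial_t^jb|\lesssim t^{-1-j}$ for $j\le2$. Two integrations by parts show that
\[
\int_1^\infty e^{-i\theta(t)}b(t,\zeta)\,dt=-i\ep^2b(1,\zeta)+O(\ep^4).
\]
The function $|b(1)|=(2\pi)^{-1}\chi*\chi*\chi$ has a positive minimum on $I=[\frac32,\frac52]$. We now fix $\beta$ small. For small $\al$ and $\ep$, and with $\ell$ as in Lemma \ref{vortex}, we obtain
\begin{equation}\label{seed}
|\ell(\hat D(1,\zeta))|\gtrsim\al^3\ep^2\qquad(\zeta\in I).
\end{equation}

By Lemma \ref{N0}, \eqref{Wa} and \eqref{Dup},
\[
i\partial_tD=\lambda\big(\cR_0^t[\Wa+D]-\cR_0^t[\Wa]\big)+O_Z(\al^5\ep^2t^{-9/8}).
\]
Fix $\zeta\in I$, and set
\[
s=(\al\beta)^2\log t,\qquad\xi(s)=(\al\beta)^{-1}e^{i\lambda\mu_2s}\hat D(t,\zeta),\qquad\varrho=\al^2\ep^2.
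\]
Here $\widehat{\Wa}(t,\zeta)=\al\beta e^{-i\lambda\mu_2s}\varphi_2$. With norms in $L^2_x$, we therefore have
\[
\partial_s\xi=\mathbf L\xi+O(\|\xi\|^2+\|\xi\|^3)+e,\qquad\int_0^\infty\|e\|\,ds\lesssim\al^2\varrho.
\]
Moreover $\|\xi(0)\|\lesssim\varrho\lesssim|\ell(\xi(0))|$, by \eqref{Dup} and \eqref{seed}. Let $c_1$ be a small constant. As long as $\varrho e^{\nu_0s}\le c_1$, Duhamel's formula, Lemma \ref{vortex} and continuity give
\[
\|\xi(s)\|\lesssim\varrho e^{\nu_0s},\qquad\|\xi(s)-e^{s\mathbf L}\xi(0)\|\lesssim(c_1+\al^2)\varrho e^{\nu_0s}.
\]
Applying $\ell$, we get $\|\xi(s)\|\gtrsim\varrho e^{\nu_0s}$ in this range. Integration over $\zeta\in I$ yields
\[
\|D(t)\|_{L^2}\gtrsim\al^3\ep^2t^{\nu_0\beta^2\al^2}\qquad\text{if }t^{\nu_0\beta^2\al^2}\le c_1(\al\ep)^{-2}.
\]
Since $\|U-W^\ep\|_{L^2}\lesssim\al^3\ep^2/t$, the same lower bound holds for $U-W$ once $t\ge T_0$. This proves (ii).

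\medskip\noindent\emph{Proof of \eqref{toplow}.}
Let $X=\Sigma^k$ with $k\ge1$, let $t$ be large, and put $R=4t/\ep$. Take $U(1)=\al gf$, where now
\[
f(z)=\chi(z)+R^{-k}e^{-iz/\ep}\chi(z-R).
\]
Then $\|gf\|_X\lesssim1$. By \eqref{kernel} and \eqref{gphi}, the $\varphi_0$ component of $\int_t^\infty\tN^s[gf]\,ds$ is, up to a constant phase,
\begin{equation}\label{top}
\frac\mu{8\pi}\iint\mathcal K(p)f(z_1)\overline{f(z_2)}f(z_3)\,dz_1dz_3,\qquad\mathcal K(p)=\int_t^\infty e^{-i(s/\ep^2+p/s)}\frac{ds}s.
\end{equation}
For $|z+R|\le1$, only the region $|z_1|,|z_3|,|z_2-R|\le1$ contributes. There $\Omega:=\sqrt p/\ep\simeq t/\ep^2$ and $2\Omega=(z_2-z)/\ep+O(1/t)$. The substitution $s=\ep\sqrt p\,e^u$ and the method of stationary phase give
\[
\mathcal K(p)=\int_{-\log4+O(1/R)}^\infty e^{-2i\Omega\cosh u}\,du=\sqrt{\pi/\Omega}\;e^{-2i\Omega-i\pi/4}+O(\Omega^{-1}).
\]
The oscillation in $z_2$ cancels that of $\overline{f(z_2)}$. So for large $t$, the modulus of \eqref{top} is at least $cR^{-k}\ep t^{-1/2}$ on $|z+R|\le1$. Multiplying by $z^k$ and using Lemma \ref{expand}, we obtain
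\[
\|(U-W^\ep)(t)\|_X\ge c\al^3\ep t^{-1/2}-C\al^5\ep.
\]
This gives \eqref{toplow} when $\al^2t^{1/2}$ is small.
\end{proof}

\end{document}
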